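# Wormholes Obeying All Energy Conditions in Extended $f(R,G,T)$ Gravity with Positive Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the model $f(R,G,T)=R+\alpha R^2+\beta G^n+\gamma G\ln|G|+\lambda T$, with integer $n\ge2$, has a smooth, static, spherically symmetric, asymptotically flat wormhole (WH) that contains no exotic matter anywhere. Earlier work on this model tested the energy conditions (ECs) numerically in limited regions. The known global solutions of its linear sector need a negative coupling $1+\lambda$ between matter and geometry. For $1+\lambda>0$ (apart from the degenerate value $\lambda=-1/2$) and $f_R>0$, we prove that such a WH exists if and only if $\gamma=0$ and $\beta\neq0$. In that case there are solutions for every $\alpha$ and every sufficiently large positive mass, with a single throat and no thin shell. For $\lambda\ge0$, which includes minimal coupling, their anisotropic matter satisfies the null, weak, strong and dominant ECs strictly at every point.

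**Keywords:** $f(R,G,T)$ gravity; wormholes; energy conditions; Gauss–Bonnet invariant; anisotropic fluid.

## 1 Introduction

The accelerated expansion of the universe has motivated many extensions of general relativity (GR). Harko *et al.* [1] let the Lagrangian depend on the Ricci scalar $R$ and on the trace $T$ of the energy-momentum tensor. Ilyas [2] added the Gauss–Bonnet (GB) invariant $G$. WHs are a natural test of these theories. Morris and Thorne [3] showed that in GR a traversable throat needs exotic matter, meaning matter that violates the null energy condition (NEC). In a modified theory the curvature terms might do this work instead. The matter could then obey the NEC, and even the weak, strong and dominant conditions (WEC, SEC, DEC).

Ilyas *et al.* [4] studied this possibility for the model in the abstract. They found numerically some ranges of the radius and the couplings in which the NEC and WEC hold. Sharif and Ikram [5] and Shamir and Zia [6] had obtained similar regional results in $f(G,T)$ and $f(R,G)$ gravity. Further shape functions were examined in [7, 8].

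Results for the whole spacetime are rarer. Rosa and Kull [9] found WHs in $R+\lambda T$ gravity that satisfy all four ECs everywhere. These require $\lambda<-1$ in our units, which reverses the sign of the coupling to matter. Banerjee *et al.* [10] classified the constant-redshift solutions of the teleparallel analogue. They found the same reversal, together with zero ADM mass. In $f(R)$ gravity, Bronnikov, Skvortsova and Starobinsky [11] showed that the NEC and $f_R>0$ exclude WHs. Einstein–GB gravity has WHs obeying the WEC everywhere, but in five or more dimensions [12, 13]. The four-dimensional scalar–GB solutions of Kanti, Kleihaus and Kunz [14] need a thin shell at the throat (see also [15]).

Maldacena, Milekhin and Popov [16] used a small negative Casimir energy to open the long $AdS_2\times S^2$ throat of a nearly extremal black hole. Kanai, Maeda and Yoshida [17] showed that perturbative higher-derivative corrections to Einstein–Maxwell theory cannot replace that energy.

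The aim of this paper is to settle the global existence problem for the model of [4], keeping the sign of the coupling that holds in GR. We borrow the long throat from [16]. The new ingredient is a small deformation of the radius at fixed $r^2f_R+4f_G$, which opens the throat at second order. The theorem of [17] does not apply, because our throat contains an inhomogeneous fluid. To our knowledge, these are the first smooth asymptotically flat WHs in $f(G)$, $f(R,G)$ or $f(R,G,T)$ gravity with positive coupling for which all the ECs are proved to hold everywhere.

Section 2 derives the field equations, states the result, excludes the other couplings and constructs the solutions. Section 3 gives our conclusions.

## 2 $f(R,G,T)$ Gravity and Wormhole Geometry

We use the signature $(-,+,+,+)$, units with $8\pi G_N=c=1$, and the action
$$
I=\int d^4x\sqrt{-g}\,\left[\tfrac12 f+L_m\right],\qquad f=f_0(R,G)+\lambda T .
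$$
The matter is an anisotropic fluid, $T^\mu{}_\nu=\mathrm{diag}(-\rho,P_r,P_t,P_t)$. We adopt the prescription of [4], which in our signature is $L_m=-\rho$ and $\Theta_{\mu\nu}=-2T_{\mu\nu}-\rho g_{\mu\nu}$. The field equations are then
$$
\mathcal E_{\mu\nu}=(1+\lambda)T_{\mu\nu}+\tfrac{\lambda}{2}(\rho+P_r+2P_t)\,g_{\mu\nu},\tag{1}
$$
where $\delta\int\sqrt{-g}f_0=\int\sqrt{-g}\,\mathcal E_{\mu\nu}\delta g^{\mu\nu}$. We write
$$
\mathcal E^\mu{}_\nu=\mathrm{diag}(-\bar\rho,\bar P_r,\bar P_t,\bar P_t),\qquad F=f_R,\qquad \phi=f_G,\qquad U=FR+\phi G-f_0 .
$$

We take the static spherical metric in a form that is regular across the throat:
$$
ds^2=-A(x)\,dt^2+\frac{dx^2}{A(x)}+r(x)^2d\Omega^2 .\tag{2}
$$
By a **wormhole** we mean a metric (2) in which $A$ and $r$ are smooth and positive on all of $\mathbb R$, and
$$
A\to A_\pm\in(0,\infty),\qquad A'\to0,\qquad Ar'^2\to1,\qquad R\to0\qquad(x\to\pm\infty).\tag{3}
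$$
The usual conditions of asymptotic flatness imply (3). In turn, (3) implies that $r\to\infty$ at both ends.

The sectional curvatures are
$$
K_1=-\frac{A''}{2},\qquad K_2=-\frac{A'r'}{2r},\qquad K_3=K_2-\frac{Ar''}{r},\qquad K_4=\frac{1-Ar'^2}{r^2},\tag{4}
$$
and
$$
R=2(K_1+2K_2+2K_3+K_4),\qquad G=8(K_1K_4+2K_2K_3).\tag{5}
$$
The Hessian of a function $\psi(x)$ has the eigenvalues
$$
\psi_t=\tfrac12A'\psi',\qquad \psi_\ell=\psi_t+A\psi'',\qquad \psi_\perp=Ar'\psi'/r .
$$

We derive the components of $\mathcal E_{\mu\nu}$ from the action. Since $\delta f_0=F\delta R+\phi\,\delta G$, we may vary $FR+\phi G-U$ with $F,\phi,U$ held fixed. Take the metric $-N^2dt^2+d\ell^2+r^2d\Omega^2$ with $d\ell=B\,dx$, and let a dot denote $d/d\ell$. After integration by parts, the reduced action is
$$
\int\Big\{2\big[FN(1+\dot r^2)+2Fr\dot r\dot N+r^2\dot F\dot N+2Nr\dot r\dot F\big]+8\dot\phi\dot N(1-\dot r^2)-Nr^2U\Big\}d\ell .
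$$
Its variation equals $\int Nr^2(2\bar\rho\,\delta N/N-2\bar P_r\,\delta B/B-4\bar P_t\,\delta r/r)\,d\ell$. Setting $N=1/B=\sqrt A$ after varying gives
$$
\begin{aligned}
\bar\rho&=K_4(F-4\phi_\ell)+2K_3(F-4\phi_\perp)-F_\ell-2F_\perp-\tfrac12U,\\
\bar P_r&=-K_4(F-4\phi_t)-2K_2(F-4\phi_\perp)+F_t+2F_\perp+\tfrac12U,\\
\bar P_t&=-K_1(F-4\phi_\perp)-K_2(F-4\phi_\ell)-K_3(F-4\phi_t)+F_t+F_\ell+F_\perp+\tfrac12U .
\end{aligned}\tag{6}
$$
The first two equations add up to $\bar\rho+\bar P_r=A\mathcal N/r^2$, where
$$
\mathcal N=-r^2F''-2Frr''-4\phi''+4A(r'^2\phi')' .\tag{7}
$$
In terms of $S=r^2F+4\phi$, this reads
$$
\mathcal N=-S''+2Fr'^2+4rr'F'+4A(r'^2\phi')' .\tag{8}
$$
On a horizon, $S$ is proportional to the Wald entropy. The linear part of (8) is familiar from the second law in higher-curvature gravity [18]. Our construction uses the quadratic part.

For $\lambda\ne-1,-\tfrac12$, Eq. (1) can be solved for the matter. With $\Sigma=\bar\rho+\bar P_r+2\bar P_t$ and $j=r,t$,
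$$
(1+\lambda)\rho=\bar\rho+\frac{\lambda\Sigma}{2(1+2\lambda)},\qquad (1+\lambda)P_j=\bar P_j-\frac{\lambda\Sigma}{2(1+2\lambda)} .\tag{9}
$$
Hence
$$
\rho+P_j=\frac{\bar\rho+\bar P_j}{1+\lambda},\qquad
\rho-P_j=\frac{1}{1+\lambda}\Big(\bar\rho-\bar P_j+\frac{\lambda\Sigma}{1+2\lambda}\Big),\qquad
\rho+P_r+2P_t=\frac{\Sigma}{1+2\lambda}.\tag{10}
$$
We impose the ECs on the matter itself:

- NEC: $\rho+P_j\ge0$.
- WEC: the NEC and $\rho\ge0$.
- SEC: the NEC and $\rho+P_r+2P_t\ge0$.
- DEC: $\rho\ge|P_j|$.

We call the five quantities
$$
F,\qquad \bar\rho+\bar P_t,\qquad \bar\rho-\bar P_t,\qquad \bar\rho-\bar P_r,\qquad \Sigma
$$
the **margins**. A pair $(A,r)$ is **admissible** if $A$, $r$, $\mathcal N$ and all the margins are positive. By (10), the matter of an admissible pair satisfies the NEC strictly when $\lambda>-1$. It satisfies all four ECs strictly when $\lambda\ge0$.

### 2.1 The Model and the Main Result

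From now on
$$
f=R+\alpha R^2+\beta G^n+\gamma G\ln|G|+\lambda T,\qquad n\in\{2,3,\dots\},\tag{11}
$$
so that
$$
F=1+2\alpha R,\qquad \phi=n\beta G^{n-1}+\gamma(1+\ln|G|),\qquad U=\alpha R^2+(n-1)\beta G^n+\gamma G .
$$

**Theorem.** *Let $\lambda>-1$ and $\lambda\neq-\frac12$.*

*(a) The model (11) has a WH solution with $f_R>0$ and with smooth matter obeying the NEC everywhere if and only if $\gamma=0$ and $\beta\ne0$.*

*(b) Let $\gamma=0$ and $\beta\neq0$, and let $\alpha$ be arbitrary. For every sufficiently large $M$ there is such a solution with mass $M$ at each end. It is reflection symmetric and geodesically complete. It has exactly one throat, at which the flare-out condition holds. If $\lambda\ge0$, then at every point*
$$
\rho>|P_r|,\qquad \rho>|P_t|,\qquad \rho+P_r+2P_t>0 .
$$

*(c) If in addition $(-1)^n\beta>0$ or $\alpha=0$, the throat radius in (b) can be taken arbitrarily close to $2M/5$. It is therefore unbounded, however small $|\beta|$ is.*

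Here $M$ is the ADM mass expressed as a length, so that $A=1-2M/r+O(r^{-2})$.

### 2.2 Excluded Couplings

**The case $\gamma\neq0$.** Put $w=1-Ar'^2$ and $J=A'w$. Equations (4) and (5) give the standard divergence form of the GB invariant,
$$
r^2G=-4J' .
$$
By (3), $J\to0$ at both ends. Thus $G$ has a zero on every WH, and $\phi$ is infinite there.

This singularity cannot be removed. If $J\equiv0$, then $G\equiv0$ and the field equations are nowhere defined. Otherwise, let $x_0$ be the largest point at which $|J|$ is maximal. Then $G(x_0)=0$ and $w(x_0)\ne0$, and $G$ does not vanish identically on any interval starting at $x_0$. So there is an interval $[x_2,x_3]$ on which $w\neq0$, with $G(x_2)=0$ and $G\ne0$ on $(x_2,x_3]$. On $(x_2,x_3]$, Eq. (6) gives
$$
r^2\bar\rho=-4\sqrt A\,\big(\sqrt A\,w\,\phi'\big)'+\text{bounded terms}.
$$
If the matter were bounded, $\bar\rho$ would be bounded by (1). Two integrations would then bound $\phi$. But $|\phi|\to\infty$ as $x\to x_2$. Hence for $\gamma\neq0$ there is no WH with smooth matter, exotic or not.

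**The case $\beta=\gamma=0$.** This is the obstruction of [11], and we include the short proof. For $F>0$, Eq. (7) gives
$$
\left(\frac{(r\sqrt F)'}{F}\right)'=-\frac{\mathcal N}{2rF^{3/2}}-\frac{3rF'^2}{4F^{5/2}} .
$$
For $\lambda>-1$ the NEC implies $\mathcal N\ge0$, so $(r\sqrt F)'/F$ is non-increasing. However, $r\sqrt F\to\infty$ at both ends, so its derivative is negative at some point and positive at a later one. This contradiction completes the "only if" part of (a).

### 2.3 Solutions with Anisotropic Matter Distribution

Let $\gamma=0$ and $\beta\ne0$. Every smooth metric (2), with the matter (9), solves (1) exactly. It therefore suffices to construct an admissible pair on $\mathbb R$. We build it in three parts: an exterior, a long neck and a throat.

The neck and the throat stay close to the products $AdS_2\times S^2$, for which $A''=2k>0$ and $r=s$ are constant. We label a product by $(k,s)$. It has
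$$
F=1+4\alpha(s^{-2}-k),\qquad G=-\frac{8k}{s^2},\qquad \mu:=f_{GG}=n(n-1)\beta G^{n-2},\qquad \omega:=\frac{k\mu}{s^4}.\tag{12}
$$
Both $\mu$ and $\omega$ have the sign of $(-1)^n\beta$. From (6),
$$
\bar P_r=-\bar\rho,\qquad \bar\rho+\bar P_t=F(s^{-2}+k),\qquad \bar\rho-\bar P_t=s^{-2}-k-\frac{64k\omega}{n}.\tag{13}
$$
The margins $\bar\rho-\bar P_r$ and $\Sigma$ are the sum and the difference of the last two expressions. A product can thus have positive margins, and these survive small deformations. It always has $\mathcal N=0$, so the sign of $\mathcal N$ is the main difficulty.

#### 2.3.1 The Exterior

**Lemma 1.** *There is $\eta\in(0,\frac14)$ such that, for all large $L$, the pair*
$$
A_b=(1-z)^2\left(1-\frac z2\right),\qquad r_b=L\left(\frac1z-\eta z^2\right),\qquad z=\frac{L}{L+x},\tag{14}
$$
*has $r_b'>0$, $\mathcal N>0$ and positive margins on the closed half-line $x\ge0$.*

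*Proof.* Measure lengths in units of $L$. This replaces $\alpha$ by $\alpha/L^2$ and $\beta$ by $\beta/L^{4n-2}$. The $K_i$ are smooth functions of $z\in[0,1]$. Since $d/dx=-z^2d/dz$, each derivative gains a factor $z$.

For $\alpha=\beta=\eta=0$, Eqs. (4)–(6) give
$$
\bar\rho=-\bar P_r=2z^4-z^5,\qquad \bar P_t=2z^4-\tfrac32z^5,\qquad R=z^5 .
$$
Every margin is then at least $z^5/2$.

For $\eta>0$ we have $r_b'=1+2\eta z^3$ and $r_b''=-6\eta z^4$, and each $K_i$ changes by $O(\eta z^5)$. Fix $\eta$ so small that the margins remain at least $z^5/4$.

Now restore $\alpha$ and $\beta$. We have $K_i=O(z^3)$, $R=O(z^5)$ and $G=O(z^6)$. The margins therefore change by $O(L^{-2}z^5)$, and (7) gives
$$
\mathcal N=12\eta z^3(1-\eta z^3)+O(L^{-2}z^5).
$$
These estimates are uniform in $z$, so the claim holds for large $L$. ∎

This exterior is asymptotically flat with mass $M=5L/4$, and it has a degenerate horizon at $x=0$. We write $A_b=x^2h_b$, so that
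$$
h_b(0)=k_b:=\frac1{2L^2},\qquad r_b(0)=s_b:=(1-\eta)L .
$$

#### 2.3.2 The Neck

We next replace a neighbourhood of the horizon by a region that passes slowly through a family of products. A smooth positive function $k(s)$ on $[s_*,s_b]$, with $0<s_*<s_b$ and $k(s_b)=k_b$, is called a **path** if the products $(k(s),s)$ have positive margins and $dS/ds>0$ along the family.

Fix any unit of length. For $x_1,\delta\in(0,\frac12]$, let $\chi$ be a smooth even cutoff equal to $1$ for $|x|\le x_1$ and to $0$ for $|x|\ge2x_1$. Put $\sigma=x^\delta$ and $s(\sigma)=s_*+(s_b-s_*)\sigma$. For $x>0$ define
$$
r_e=r_b+\chi\,[s(\sigma)-s_b],\qquad h_e=h_b+\chi\,[k(s(\sigma))-k_b],\qquad A_e=x^2h_e .\tag{15}
$$

**Lemma 2.** *For any path, $x_1$ and $\delta$ can be chosen so that $(A_e,r_e)$ is admissible and $r_e'>0$ on $x>0$. Moreover, there is $c>0$ such that on $(0,x_1]$ the function $h_e$ and the margins are at least $c$, and*
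$$
x^2\mathcal N\ge c\,x^\delta .\tag{16}
$$

*Proof.* Let $D=x\,d/dx$. For any metric with $A=x^2h$, Eqs. (4) and (8) become
$$
\begin{gathered}
K_1=-\tfrac12(D+1)(D+2)h,\qquad K_2=-\frac{(Dh+2h)Dr}{2r},\\
K_3=K_2-\frac{h(D^2-D)r}{r},\qquad K_4=\frac{1-h(Dr)^2}{r^2},
\end{gathered}\tag{17}
$$
$$
x^2\mathcal N=(D-D^2)S+2F(Dr)^2+4r\,Dr\,DF+4h\,(D-3)\big[(Dr)^2D\phi\big].\tag{18}
$$
Similarly, $\psi_t=\frac12(Dh+2h)D\psi$, $\psi_\ell=\psi_t+h(D^2-D)\psi$ and $\psi_\perp=h\,Dr\,D\psi/r$.

On $(0,x_1]$ we have $\chi=1$. Regard $x$, $\sigma$ and $\delta$ as independent variables, with $D=x\partial_x+\delta\sigma\partial_\sigma$. Then $S$, $x^2\mathcal N$ and the margins are smooth functions on the cube $[0,1]^3$. The constants $c_0,C$ below are therefore independent of $x_1$ and $\delta$.

At $x=\delta=0$ these functions take their values on the product $(k(s(\sigma)),s(\sigma))$. So $h_e$ and the margins have a positive lower bound when $x+\delta$ is small.

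To estimate $\mathcal N$, note that
$$
(D-D^2)S=-x^2\partial_x^2S+\delta\sigma\big[\partial_\sigma S-2x\,\partial_x\partial_\sigma S-\delta\,\partial_\sigma(\sigma\partial_\sigma S)\big].
$$
Every other term of (18) contains at least two factors of the form $x(\cdots)+\delta\sigma(\cdots)$. Hence
$$
x^2\mathcal N=x^2V+\delta\sigma W,
$$
where $V$ and $W$ are smooth and $W=\partial_\sigma S+O(x+\delta)$. Since $dS/ds>0$ along the path, $W\ge c_0-C(x+\delta)$ with $c_0>0$.

At $\sigma=1$, $\delta=0$, the function $V$ equals the $\mathcal N$ of Lemma 1, which is positive. Thus $V\ge-C(1-\sigma+\delta)$. Now set $\sigma=x^\delta$. For $x\le1$ we have $x^{-\delta}\le1/x$ and, by concavity, $x^{-\delta}-1\le\delta/x$. Therefore $x^2(1-\sigma+\delta)\le2\delta\sigma x$, and
$$
x^2\mathcal N\ge\delta\sigma\,[c_0-3C(x+\delta)].
$$
Fix $x_1$ small. The stated bounds then hold on $(0,x_1]$ for every small $\delta$, with $c$ depending on $\delta$. Clearly $r_e'>0$ there.

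On $[x_1,2x_1]$, the pair (15) converges to (14) with all derivatives as $\delta\to0$. The strict inequalities therefore persist for small $\delta$. For $x\ge2x_1$ the two pairs coincide. ∎

#### 2.3.3 The Throat

In this part $k,s,F,\mu,\omega$ denote the values on the last product of the path, where $s=s_*$. Define
$$
\Delta=2\alpha s^4+16\mu,\qquad \Gamma=2+\frac1{ks^2}+\frac{F}{32\omega}.\tag{19}
$$

**Lemma 3.** *Suppose that $\Delta\neq0$, and that either $\alpha=0$ or $\Gamma>\frac14$. Then there is a smooth, even, admissible pair $(A,r)$ on $\mathbb R$ that equals (14) for $x\ge2x_1$. It has $r'>0$ for $x>0$ and $r''(0)>0$, and $r(0)$ can be taken arbitrarily close to $s_*$.*

*Proof.* We use a stretched coordinate $y=x/\epsilon$. Replacing $(A,r)$ by $(\epsilon^{-2}A(\epsilon y),\,r(\epsilon y))$ leaves the $K_i$, $S$ and the margins unchanged, and multiplies $\mathcal N$ by $\epsilon^2$. In Steps 1–3 a prime denotes $d/dy$.

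*Step 1: a deformation that preserves $S$ to first order.* Start from the product with $A_0=k(1+y^2)$ and $r=s$. For a variation $(a,v)$ of $(A,r)$, Eqs. (4) and (5) give the first variations
$$
R_1=-a''-\frac4s(A_0v')'-\frac{4v}{s^3},\qquad G_1=-\frac{4a''}{s^2}+\frac{16kv}{s^3}.
$$
The first variation of $S$ is
$$
\begin{aligned}
\mathcal L[a,v]&=2Fsv+2\alpha s^2R_1+4\mu G_1\\
&=-\frac{\Delta}{s^2}a''-8\alpha s(A_0v')'+\Big(2Fs-\frac{8\alpha}{s}+\frac{64\mu k}{s^3}\Big)v .
\end{aligned}\tag{20}
$$
Let $u$ be smooth, even and compactly supported. Since $\Delta\ne0$, there is an even function $a_1$ with $a_1(0)=0$ and $\mathcal L[a_1,u]=0$. Its second derivative vanishes outside the support of $u$. Eliminating $a_1''$ gives
$$
\Delta R_1=-2Fs^3u-\frac{64\mu}{s}\big[(A_0u')'+(s^{-2}+k)u\big].
$$
Integration by parts gives $\int u'(A_0u')''=-\int A_0u''^2+k\int u'^2$. Hence
$$
\Delta\int u'R_1'\,dy=\frac{64\mu k}{s}\left[\int(1+y^2)u''^2dy-\Gamma\int u'^2dy\right].\tag{21}
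$$
For this deformation, the terms $2Fr'^2+4rr'F'$ of (8) contribute at second order the even, compactly supported function
$$
q=2Fu'^2+8\alpha s\,u'R_1' .
$$

*Step 2: a profile with $\int q>0$.* We use the standard near-extremal functions for Hardy's inequality. Take a nonzero $g\in C_c^\infty(1,2)$ with $g\ge0$. For $j>0$ and an amplitude $u_0>0$, put
$$
p(y)=y^{-1/2}g\Big(\frac{\ln y}{j}\Big)\quad(y>0),\qquad u(y)=-u_0\int_{|y|}^\infty p .
$$
Then $u$ is smooth, even and compactly supported. It is constant near $y=0$ and non-decreasing for $y\ge0$. Substituting $y=e^{j\xi}$ gives
$$
\frac{\int y^2u''^2}{\int u'^2}=\frac14+\frac{\int g'^2}{j^2\int g^2}.
$$
Also $|y|>e^j$ on the support of $u'$. The ratio $\int(1+y^2)u''^2/\int u'^2$ is continuous in $j$. It tends to $\infty$ as $j\to0$ and to $\frac14$ as $j\to\infty$.

If $\Gamma>\frac14$, choose $j$ so that this ratio equals $\Gamma$, which makes (21) vanish. If $\alpha=0$, choose any $j$. In both cases
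$$
\int q\,dy=2F\int u'^2dy>0 .\tag{22}
$$
By varying $u_0$ we can give this integral any positive value without changing the support of $u$.

*Step 3: the second order.* Let $m(y)$ be smooth, even and positive, with $m=|y|$ for $|y|\ge1$, $m'>0$ for $y>0$, and $m''(0)>0$. A mollification of $|y|$ has these properties. Put $\tau=\epsilon^{\delta/2}$ and define on all of $\mathbb R$
$$
\begin{aligned}
r(x)&=r_e(\epsilon m(y))+\tau u(y),\\
A(x)&=x^2h_e(\epsilon m(y))+\epsilon^2\chi(x)\big[k+\tau a_1(y)+\tau^2a_2(y)\big].
\end{aligned}\tag{23}
$$
The even function $a_2$ is chosen below and does not depend on $\epsilon$.

Let $d_1=s_b-s_*$ and $k_1=d_1\,(dk/ds)(s_*)$. Since $\delta\le\frac12$, we have $\epsilon\le\tau^4$. On any fixed bounded $y$-interval, as $\epsilon\to0$,
$$
\begin{aligned}
r&=s+\tau u+\tau^2d_1m^\delta+O(\tau^4),\\
\epsilon^{-2}A&=A_0+\tau a_1+\tau^2(k_1y^2m^\delta+a_2)+O(\tau^4).
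\end{aligned}
$$
The remainders obey the same bounds after any fixed number of $y$-derivatives. The first-order term of $S$ vanishes by Step 1, so
$$
S=S_*+\tau^2S_2+O(\tau^3),\qquad S_2=Z-\frac{\Delta}{s^2}a_2''.\tag{24}
$$
Here $S_*$ is constant, and $Z$ is smooth, even and independent of $a_2$.

Consider $y\ge1$ beyond the support of $u$. There the pair $(A_0+\tau a_1,s)$ is still the product $(k,s)$, so $a_1$ contributes nothing to $Z$. Thus
$$
Z=\mathcal L[k_1y^{2+\delta},d_1y^\delta]=c_1y^\delta+c_2y^{\delta-2},
$$
with constants $c_1,c_2$ that do not depend on $u$. The second term comes only from the constant part of $A_0$.

The same linearization about $A=kx^2$ shows that the neck (15) has $S=S_*+c_1x^\delta+O(x^{2\delta})$ as $x\to0$, and this expansion may be differentiated with $D$. By (18), the neck has $x^2\mathcal N=\delta(1-\delta)c_1x^\delta+O(x^{2\delta})$. The bound (16) therefore forces $c_1>0$.

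We can now choose $y_0\ge1$, beyond the support of $u$, such that $Z''<0$ for $y\ge y_0$. Let $\nu$ be a smooth, even, positive function equal to $-Z''$ for $|y|\ge y_0$. Since $Z'\to0$ at infinity, $\nu$ is integrable and $\int_{y_0}^\infty\nu=Z'(y_0)$. Using (22), fix $u_0$ so that
$$
\int_{\mathbb R}q\,dy=\int_{\mathbb R}\nu\,dy .
$$
Let $S_2$ be the even solution of $S_2''=q-\nu$ with $S_2(y_0)=Z(y_0)$. Then
$$
S_2'(y_0)=\int_0^{y_0}(q-\nu)\,dy=\int_{y_0}^\infty\nu\,dy=Z'(y_0),
$$
so $S_2=Z$ for $|y|\ge y_0$. Define the even function $a_2$ by (24) and $a_2(0)=0$. Both $a_1$ and $a_2$ are then affine for $y\ge y_0$.

The last term of (8) is of third order in $\tau$. Hence, on every bounded $y$-interval,
$$
\epsilon^2\mathcal N=\tau^2(q-S_2'')+O(\tau^3)=\tau^2\nu+O(\tau^3).\tag{25}
$$

*Step 4: admissibility everywhere.* By symmetry it is enough to treat $x\ge0$. We first choose a number $Y\ge y_0$, and then $\epsilon$.

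(i) *The region $\epsilon Y\le x\le x_1$.* Here $r=r_e$ and
$$
\frac{A}{x^2}=h_e+\frac{B_0}{y^2}+\frac{B_1}{y},
$$
where the constants satisfy $B_0=k+O(\tau)$ and $B_1=O(\tau)$. The added terms and their $D$-derivatives are $O(1/Y)$. They are annihilated by $(D+1)(D+2)$, so $K_1$ is the same as on the neck.

By (17), each change in $K_2,K_3,K_4$ carries a factor $Dr_e$ or $D^2r_e$, and $D^ir_e=O(x^\delta)$ for $i\ge1$. Hence $f_R$, $\phi$, $S$ and their first two $D$-derivatives differ from their values on the neck by $O(x^\delta/Y)$. By (18), so does $x^2\mathcal N$. The margins change by $O(1/Y)$. The implied constants do not depend on $Y$ or on small $\epsilon$. By Lemma 2, we can fix $Y$ so large that this region is admissible for all small $\epsilon$.

(ii) *The region $0\le x\le\epsilon Y$.* As $\epsilon\to0$, the function $\epsilon^{-2}A$ tends uniformly to $A_0\ge k$. The radius and the margins tend uniformly to their positive values on the product. Since $\nu$ has a positive minimum on $[0,Y]$, Eq. (25) gives $\mathcal N>0$ for small $\epsilon$.

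(iii) *The region $x\ge x_1$.* Here $r=r_e$ and $A-A_e=\chi(x)(B_0\epsilon^2+B_1\epsilon x)$. This difference vanishes for $x\ge2x_1$, and it tends to zero with all derivatives on $[x_1,2x_1]$. The region is therefore admissible for small $\epsilon$.

Finally, $r_e$ has positive derivative. The properties of $m$ and $u$ then give $dr/dx>0$ for $x>0$ and $d^2r/dx^2>0$ at $x=0$. Also $r(0)\to s_*$ as $\epsilon\to0$. ∎

#### 2.3.4 Completion of the Proof

It remains to find, for every large $L$, a path whose last product satisfies the hypotheses of Lemma 3.

**Case A: $(-1)^n\beta>0$ or $\alpha=0$.** Take $k(s)=k_b$ and $s_*=L/2$. Along this family
$$
\tfrac18\le ks^2\le\tfrac12,\qquad F=1+O(L^{-2}),\qquad \omega=O(L^{2-4n}),\qquad \frac{dS}{ds}=2s+O(L^{-1}).
$$
By (13), the four margins other than $F$ equal $s^{-2}+k$, $s^{-2}-k$, $2s^{-2}$ and $2k$, up to $O(L^{-4})$. So the family is a path for large $L$.

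If $\alpha=0$, then $\Delta=16\mu\ne0$. If $\alpha\neq0$, then $\Delta\ne0$ for large $L$, because $\mu$ stays bounded. In that case also $\omega>0$, so $\Gamma>2$. Lemma 3 applies, with $s_*=2M/5$.

**Case B: $(-1)^n\beta<0$.** Fix a smooth function $\kappa$ with values in $(0,1]$, equal to $1$ on $(0,\frac12]$, and with $\kappa(1-\eta)=\frac12(1-\eta)^2$. Take
$$
k(s)=\kappa(s/L)/s^2 .
$$
Then $k(s_b)=k_b$. Since $k\le s^{-2}$ and $\omega<0$, Eq. (13) gives $\bar\rho-\bar P_t>0$ for all $s$. On $[L/2,s_b]$, the other margins and $dS/ds$ are positive for large $L$ by the estimates of Case A.

For $s\le L/2$ we have $k=s^{-2}$. Thus $R=0$ and $F=1$, whatever the value of $\alpha$. Equations (12), (13) and (19) give
$$
\omega=n(n-1)\beta(-8)^{n-2}s^{2-4n},\qquad \frac{dS}{ds}=2s(1+64\omega),\qquad \Gamma=3+\frac1{32\omega},
$$
$$
\bar\rho+\bar P_t=2k,\qquad \bar\rho-\bar P_r=2k\Big(1-\frac{32\omega}{n}\Big),\qquad \Sigma=2k\Big(1+\frac{32\omega}{n}\Big).
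$$
As $s$ decreases, $\omega$ decreases monotonically from a value near $0$ towards $-\infty$. The margins and $dS/ds$ remain positive while $\omega>-\frac1{64}$. The condition $\Gamma>\frac14$ holds once $\omega<-\frac1{88}$. We therefore choose $s_*$, independently of $L$, with
$$
-\tfrac1{64}<\omega(s_*)<-\tfrac1{88}.
$$
The function $\Delta/s^4=2\alpha+16\omega s^2$ is strictly monotonic, so we can also require $\Delta\ne0$. For large $L$ we have $s_*<L/2$, and Lemma 3 applies.

In both cases (23) is an admissible WH of mass $M=5L/4$. The ECs in the Theorem follow from (10).

Since $r'>0$ for $x>0$, each half of the WH has the Morris–Thorne form. The redshift function $\ln A$ is finite, and the shape function is $b(r)=r(1-Ar'^2)$. With $r_0=r(0)$,
$$
b(r_0)=r_0,\qquad \frac{db}{dr}(r_0)=1-2r_0A(0)r''(0)<1,\qquad b(r)<r\ \ (r>r_0),\qquad b(\infty)=2M .
$$
The function $A$ lies between two positive constants and $r\ge r_0$. The conserved quantities of a geodesic therefore bound its velocity in $t$, in $x$ and on the sphere, so every geodesic is complete. This proves (b), (c) and the "if" part of (a). ∎

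#### 2.3.5 Equilibrium

The identity $\nabla^\mu\mathcal E_{\mu\nu}=0$ turns (1) into the generalized Tolman–Oppenheimer–Volkoff equation
$$
-P_r'-\frac{A'}{2A}(\rho+P_r)+\frac{2r'}{r}(P_t-P_r)-\frac{\lambda}{2(1+\lambda)}(\rho+P_r+2P_t)'=0 .
$$
The four terms are the hydrostatic, gravitational, anisotropic and matter-coupling forces. They balance exactly in our solutions. For $\lambda=0$ the last force is absent and the matter is conserved.

### 2.4 Reversed Coupling

For comparison, let $\lambda<-1$. The argument of Section 2.2 still excludes $\gamma\ne0$. For $\gamma=0$, take the geometry $A=1$, $r'^2=1-(r_0/r)^3$ from the family of Rosa and Kull [9]. It has $G=0$, $K_4=r_0^3/r^5$ and $K_3=-\frac32K_4$. By (6), uniformly in $x$,
$$
\bar\rho+\bar P_r=-3K_4\big[1+O(\alpha/r_0^2)\big],\qquad \bar\rho+\bar P_t=-\tfrac12K_4\big[1+O(\alpha/r_0^2)\big].
$$
For large $r_0$, both are negative and $F>0$, so the NEC holds by (10). On this branch a non-exotic WH therefore exists exactly when $\gamma=0$. It owes its existence to the sign of $1+\lambda$, and the GB term plays no role.

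## 3 Conclusions

We have found the couplings for which the model of Ilyas *et al.* [4], with integer $n\ge2$, has a static, spherically symmetric, asymptotically flat WH free of exotic matter. The logarithmic term must be absent, because $G$ vanishes somewhere on every such geometry. When $1+\lambda$ and $f_R$ are positive, the term $\beta G^n$ is then both necessary and sufficient, for any $\alpha$.

This replaces the regional numerical evidence of [4–6] by a proof that covers the whole spacetime. It also removes the reversed coupling required in [9, 10], and it needs no shell of the kind used in [14]. Already the minimally coupled theory $R+\beta G^2$, for any $\beta\neq0$, has arbitrarily large WHs of positive mass whose matter satisfies all four ECs strictly.

The result has the following limits.

- The anisotropic fluid is determined by the geometry through (9). We have not imposed an isotropic or barotropic equation of state, nor derived the fluid from a microscopic theory.
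- For $-1<\lambda<0$ we have proved only the NEC. The degenerate values $\lambda=-1$ and $\lambda=-\frac12$ are not treated.
- The parameters $\delta$ and $\epsilon$ are small and have not been estimated. The throat is long and strongly redshifted, and we give no bound on the tidal forces felt by a traveller. In Case B its radius is of order $|\beta|^{1/(4n-2)}$.
- We make no claim of dynamical stability. Even-parity perturbations of spherical vacuum solutions in $f(R,G)$ gravity contain a ghost when the Hessian of $f$ is nondegenerate [19], so stability needs a separate study.
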